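\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Photonic localization in chaotic hydrogen atoms without fitted constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate analytically the energy diffusion rate of excited hydrogen in parallel magnetic and microwave fields, and from it the photonic localization length. At high frequency we prove that the rate falls as $\omega^{-5/3}$, and not as $\omega^{-4/3}$ as assumed so far. The localization length is then $2.55\,\epsilon^2\omega^{-11/3}$, independent of the magnetic field and of the energy. For strong magnetic fields we prove that the transverse energy performs an explicit multiplicative random walk, and that there is an intermediate regime with exponent $-2/3$. Under one chaos hypothesis the walk gives the whole frequency dependence below the cyclotron frequency, including the previously fitted adiabatic coefficient. New delocalization borders follow.
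\end{abstract}

\maketitle

In 1923 Kramers \cite{kramers} used the fact that an electron in a Coulomb field exchanges energy with high-frequency radiation only during a close passage by the nucleus. The same fact underlies the Kepler map for microwave ionization of hydrogen \cite{cgs}. There the classical diffusion in energy is stopped by interference after $\ell_\phi=3.33\,\epsilon^2/\omega^{10/3}$ photons, where $\epsilon$ and $\omega$ are the strength and frequency of the field in atomic units.

Benvenuto, Casati and Shepelyansky \cite{bcs1} proposed making the atom chaotic beforehand by a static magnetic field. Benenti, Casati and Shepelyansky \cite{bcs2} then showed numerically that the localization length becomes much larger, and that it is fixed by the classical diffusion rate and the density of states. The fullest account is Ref.~\cite{bcs3}. In all three papers the diffusion rate is taken from simulations and summarized by two power laws with fitted coefficients. The high-frequency exponent is borrowed from the atom without magnetic field, and the case of very strong fields was left open in Ref.~\cite{bcs1}.

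In this Letter we calculate the diffusion rate. We find three frequency regimes instead of two, and the borrowed exponent holds in none of them. This changes the localization length, the enhancement factor and the delocalization border.

For parallel fields and magnetic quantum number $m=0$,
\begin{equation}
H=\frac{p_z^2+p_\rho^2}{2}+\frac{\omega_L^2\rho^2}{8}-\frac1r+\epsilon z\cos\omega t ,
\qquad r=\sqrt{z^2+\rho^2},
\label{H}
\end{equation}
where $\omega_L$ is the cyclotron frequency and $\rho$ takes both signs. The initial energy is $E_0=-1/2n_0^2$. We put $\beta=\omega_Ln_0^3$, $\omega_0=\omega n_0^3$, $\epsilon_0=\epsilon n_0^4$ and $D_0=\epsilon^2n_0/2$. Ionization takes $N_I=n_0/2\omega_0$ photons.

Our only quantum input is the relation \cite{shep}
\begin{equation}
\ell_B=2\pi D_B\rho_B/\omega^2
\label{ell}
\end{equation}
between the localization length in photons, the rate $D_B=\langle(\Delta E)^2\rangle/\Delta t$ and the semiclassical density of states $\rho_B$. It applies to a chaotic atom with $\ell_B>1$ and $\omega\rho_B>1$, and it was tested for (\ref{H}) in Refs.~\cite{bcs2,bcs3}. Those papers combine it with $D_B/D_0=\chi_1\omega_0^2$ for $\omega_0\ll1$ and $D_B/D_0=\chi_2\omega_0^{-4/3}$ for $\omega_0\gg1$.

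We define $D_B$ to lowest order in $\epsilon$. Give the microwave a random phase and a smooth envelope $g(t)$ of finite duration. Then
\begin{equation}
D_B=\frac{\epsilon^2}{2}\,\frac{\langle|A|^2\rangle}{\int g^2dt},
\qquad A=\int g(t)\,\dot z(t)\,e^{i\omega t}dt ,
\label{def}
\end{equation}
with a microcanonical average over the motion at $\epsilon=0$. The limits below are taken at fixed pulse duration, which may be arbitrarily long. If $\Sigma$ is the classically allowed area of the $(\rho,z)$ plane, then $\rho_B=\Sigma/4\pi$, and the Liouville measure of the energy surface is $2\pi\Sigma=8\pi^2\rho_B$.

Our first result needs no assumption of chaos. \emph{For every $\beta>0$ outside a countable set, and every envelope,}
\begin{equation}
D_B\rho_B=\frac{\kappa}{2\pi}\,\frac{\epsilon^2}{\omega^{5/3}}\,[1+o(1)]
\quad(\omega_0\to\infty),
\qquad \kappa=\frac{\pi^2}{3^{1/3}\Gamma(1/3)}\approx2.55 .
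\label{high}
\end{equation}
For the exceptional $\beta$ the same law holds for sufficiently short pulses, that is, at coarser frequency resolution. Equation (\ref{ell}) and the delocalization condition $\ell_B=N_I$ give
\begin{equation}
\ell_B=\kappa\,\frac{\epsilon^2}{\omega^{11/3}},\qquad
\frac{\ell_B}{\ell_\phi}\approx\frac{0.77}{\omega^{1/3}},\qquad
\epsilon_q=\frac{\omega_0^{4/3}}{\sqrt{2\kappa}\;n_0},
\label{highell}
\end{equation}
where $\epsilon_q$ is the critical value of $\epsilon_0$. The magnetic field has dropped out, and $\ell_B$ does not depend on the energy. The enhancement factor is of the order of the number of partial waves, $l\lesssim\omega^{-1/3}$, which can absorb a photon. It replaces the factor $\chi_2n_0/\beta$ of Ref.~\cite{bcs2}.

Our second result concerns $\beta\to\infty$ at fixed $\omega_0$. We state it in units $n_0=1$. The electron spends almost all its time on long excursions along the axis. Let $x$ be the value of $p_\rho^2+\beta^2\rho^2/4$ at the turning point of an excursion. In the limit the excursion is a one-dimensional Kepler orbit of energy $-(1+x)/2$ and period $T(x)=2\pi(1+x)^{-3/2}$.

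\emph{Start at a turning point with given $x_0>0$ and a uniformly distributed phase of the transverse oscillation. As $\beta\to\infty$, any fixed number of subsequent excursions lie on the same side of the nucleus, and their values $x_j$ converge jointly in distribution to the walk}
\begin{equation}
x_{j+1}=G(\varphi_j)\,x_j,\qquad G(\varphi)=7+4\sqrt3\cos2\varphi ,
\label{walk}
\end{equation}
\emph{with independent uniform phases $\varphi_j$.}

Since $\langle\ln G\rangle=\ln4>0$, the walk drifts to large $x$, where the excursions are short. At $x\sim\beta^{2/3}$ the electron scatters chaotically on both sides of the nucleus. The region $x\sim1$ carries a fraction of order $\beta^{-2/3}$ of the flux, so a return to it takes of order $\beta^{2/3}$ scatterings. Our \emph{chaos hypothesis} is that the electron has by then forgotten on which side it was. Precisely, we assume that trajectories which pass through $x>X$ between times $0$ and $t$ contribute nothing to $\langle z(0)z(t)\rangle$ when $\beta\to\infty$ and then $X\to\infty$.

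Under this hypothesis, for long pulses and in atomic units,
\begin{equation}
\frac{D_B}{D_0}=\omega_0^2\,S(\omega_0),\qquad
\ell_B=\frac{2\pi\epsilon_0^2}{\omega_L}\,S(\omega_0).
\label{strong}
\end{equation}
The function $S$ is given in Eq.~(\ref{S}) below. It is continuous and positive and contains no parameters. At zero frequency it gives the strong-field limit of $\chi_1$,
\begin{equation}
\chi_\infty=S(0)=8\pi\int_0^\infty\frac{q(1+q^2)}{\sinh2\pi q}\;
\frac{1+P_{-1/2+iq}(7)}{1-P_{-1/2+iq}(7)}\,dq\approx6.87 ,
\label{chi}
\end{equation}
where $P_\nu$ is the Legendre function. At large argument $S\simeq c_*\omega_0^{-8/3}$, with a constant $c_*>0$ specified below. The three regimes are therefore
\begin{equation}
\ell_B\simeq\epsilon^2\times
\begin{cases}
2\pi\chi_\infty\,n_0^8/\omega_L, & \omega\ll n_0^{-3}\ll\omega_L,\\
2\pi c_*\,\omega^{-8/3}/\omega_L, & n_0^{-3}\ll\omega\ll\omega_L,\\
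\kappa\,\omega^{-11/3}, & \omega\gg\omega_L,\ n_0^{-3},
\end{cases}
\label{three}
\end{equation}
and in them $D_B$ varies as $\omega^2$, $\omega^{-2/3}$ and $\omega^{-5/3}$. The last two lines are derived independently, and they match in order of magnitude at $\omega\sim\omega_L$. We shall also prove the exponent $-2/3$, for band averages, without the chaos hypothesis.

In the adiabatic regime $\ell_B$ grows as $|E|^{-4}$ along the ionization path. The condition $\ell_B=N_I$ should then be replaced by $\int_{E_0}^0dE/[\omega\ell_B(E)]=1$. With $y=E/E_0$, Eq.~(\ref{strong}) gives
\begin{equation}
\epsilon_q^2=\frac{\omega_L}{4\pi\omega n_0^2}\int_0^1\frac{y^4\,dy}{S(\omega_0y^{-3/2})}.
\label{border}
\end{equation}
For $\omega_0\ll1$ the integral tends to $1/(5\chi_\infty)$, so that $\epsilon_q\approx0.048\,(\omega_L/\omega)^{1/2}/n_0$.

We turn to the derivations and set $n_0=1$. The Coulomb singularity is removed by the Levi-Civita substitution $z+i\rho=w^2/2$, $w=u+iv$, $dt=|w|^2d\tau$. With primes for $d/d\tau$, the motion obeys
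\begin{equation}
w''=-\nabla V,\qquad \tfrac12|w'|^2+V=2,\qquad
V=\tfrac12|w|^2+\tfrac18\beta^2u^2v^2|w|^2 .
\label{LC}
\end{equation}
This is an analytic flow on a compact surface.

To prove (\ref{high}) we split $A$ into passages by the nucleus. Choose $r_0$ so small that $|w|^2$ is strictly convex in $\tau$ for $r\le2r_0$. Each visit to the disc $r<r_0$ then has one pericenter. Between visits the electron must reach $r=2r_0$, so the visits are separated by a minimal time and their number during the pulse is bounded.

Let $\eta(r)$ be smooth, equal to $1$ near $r=0$ and to $0$ for $r\ge r_0$. All time derivatives of $(1-\eta)z$ are bounded on the energy surface. Hence, uniformly,
\begin{equation}
A=\sum_je^{i\omega t_j}a_j+O(\omega^{-2}),\qquad
a_j=\int g(t_j+t)\,e^{i\omega t}\,d(\eta z).
\label{split}
\end{equation}
The integral runs over the $j$th visit, with $t$ counted from its pericenter time $t_j$.

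Let $l$ and $\theta$ be the angular momentum and the polar angle at the pericenter. The symplectic form on the section $p_r=0$ is $dl\wedge d\theta$, so visits are distributed with the Liouville weight $dt_j\,dl\,d\theta$. Put $s=2\tau$, counted from the pericenter, and $\lambda^2=l^2+s^2$. Equation (\ref{LC}) gives
\begin{equation}
w=e^{i\theta/2}(l+is)+O(\lambda^3),\qquad
t=\frac{l^2s}{2}+\frac{s^3}{6}+O(\lambda^5),
\label{parab}
\end{equation}
and these expansions may be differentiated in $s$. For small $r_0$ we therefore have $\partial_st\asymp\lambda^2$, $\partial_s^2t=O(\lambda)$, $\partial_s(\eta z)=O(\lambda)$ and $\partial_s^2(\eta z)=O(1)$. Here $\asymp$ means equality up to positive constant factors.

Let $L=l\omega^{1/3}$. One integration by parts bounds the contribution of $|s|>R\omega^{-1/3}$ to $a_j$ by a constant times $\omega^{-2/3}/\max(|L|,R)$. We use $R=0$ for $|L|>1$. For $|L|\le1$ we use $R=1$ and bound the remaining integrand by its modulus. This gives
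\begin{equation}
|a_j|\le{\rm const}\times m(l),\qquad m(l)=\frac{\omega^{-2/3}}{1+|l|\omega^{1/3}} .
\label{dom}
\end{equation}
Now let $\omega\to\infty$ at fixed $L$, and then $R\to\infty$. By (\ref{parab}), $\omega^{2/3}a_j\to g(t_j)\,a(L,\theta)$, where
\begin{align}
a&=-\int_{-\infty}^{\infty}(s\cos\theta+L\sin\theta)\,e^{i(L^2s/2+s^3/6)}ds,\nonumber\\
|a|^2&=2^{10/3}\pi^2\left[{\rm Ai}'(\xi)^2\cos^2\theta+\xi\,{\rm Ai}(\xi)^2\sin^2\theta\right],
\qquad \xi=2^{-2/3}L^2 .
\end{align}
This is the known amplitude for a parabolic orbit \cite{kramers,cgs}. At $L=\theta=0$ it has the Kepler-map value $|a|=2.58$.

To integrate it we use ${\rm Ai}'^2+\xi{\rm Ai}^2=\frac12({\rm Ai}^2)''$ and the Mellin transform \cite{dlmf}
\[
\mathcal M(\alpha)=\int_0^\infty\xi^{\alpha-1}{\rm Ai}^2\,d\xi
=\frac{2\,\Gamma(\alpha)}{\sqrt\pi\;12^{(2\alpha+5)/6}\,\Gamma[(2\alpha+5)/6]} .
\]
The transform of $({\rm Ai}^2)''$ is $(\alpha-1)(\alpha-2)\mathcal M(\alpha-2)$ for $\alpha>2$, and by analytic continuation for all $\alpha>0$. Taking $\alpha=1/2$,
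\begin{equation}
\int|a|^2dL\,d\theta
=2^{11/3}\pi^3\int_0^\infty\frac{{\rm Ai}'^2+\xi{\rm Ai}^2}{\sqrt\xi}\,d\xi
=\frac{2^{11/3}\pi^3}{12^{1/3}\Gamma(1/3)}=8\pi\kappa .
\end{equation}
By (\ref{dom}) and dominated convergence, the Liouville integral of $\sum_j|a_j|^2$ is asymptotic to $8\pi\kappa\,\omega^{-5/3}\int g^2dt$. Division by $8\pi^2\rho_B$ gives (\ref{high}), provided that interference between different visits is negligible. For short pulses there is no such interference, whatever $\beta$ is.

For a long pulse, suppose first that only finitely many orbits leave the nucleus and return to it within the pulse duration. Cover their angles $\theta$ by an open set $O$ of small length $|O|$. Let $l_k$ be the angular momentum at the $k$th following visit within the pulse. By compactness there is $d>0$ such that every pair of visits has $|l|>d$, or $|l_k|>d$, or $\theta\in O$.

The interference terms are bounded by finitely many integrals $\int m(l)m(l_k)\,dl\,d\theta$. The return map preserves area, $\int m^2dl=O(\omega^{-5/3})$, and $\int_{|l|>d}m^2dl=O(\omega^{-2}/d)$. By the Schwarz inequality the first two cases contribute $O(\omega^{-11/6}d^{-1/2})$ and the third contributes $O(|O|^{1/2}\omega^{-5/3})$. Since $|O|$ is arbitrary, the total is $o(\omega^{-5/3})$.

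It remains to exclude infinitely many such closed orbits. Their regularized durations are bounded, because $\int|w|^2d\tau$ over a unit interval has a positive minimum on the energy surface. They therefore accumulate at a closed orbit. Near it the angular momentum at the final pericenter is analytic in $\theta$, and so it vanishes identically. We obtain a continuous family of closed orbits, with durations $\tau(\theta)$.

The action $I=\int|w'|^2d\tau$ is constant in this family, since both end points are fixed. The virial identity and the inequality $w\cdot\nabla V\ge2V=4-|w'|^2$ give
\[
I=\int w\cdot\nabla V\,d\tau\ge4\tau(\theta)-I .
\]
Thus $\tau(\theta)\le I/2$ stays bounded. The same accumulation argument then continues the family to all $\theta$, and in particular to the axial orbit $u=2\sin\tau$, $v=0$. There $\partial v/\partial\theta$ is a nonzero solution of
\[
Y''+(1+4\beta^2\sin^4\tau)Y=0,\qquad Y(0)=Y(k\pi)=0,
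\]
for some integer $k\ge1$. For each $k$ this is a Sturm--Liouville problem for $\beta^2$, with a discrete spectrum. Only countably many $\beta$ are therefore exceptional, and (\ref{high}) is proved.

We now prove (\ref{walk}). By symmetry take $z>0$, and call a crossing of $u=0$ a collision. Count time from the collision and define $b=(p_\rho+i\beta\rho/2)e^{-i\beta t/2}$. The exact equations are
\begin{equation}
\dot b=-\frac{\rho}{r^3}e^{-i\beta t/2},\qquad
\rho=\frac2\beta\,{\rm Im}\,(be^{i\beta t/2}),\qquad
\dot z^2=\frac2r-1-|b|^2 .
\label{b}
\end{equation}

Near the collision put $\tau=\beta^{-1/3}\sigma$, $u=\beta^{-1/3}Q$ and $v=\beta^{-2/3}Y$. Let $y=(Y,Y_\sigma)$ at $\sigma=0$ range over a compact set not containing $0$. For $|\sigma|\le R$, Eqs.~(\ref{LC}) depend smoothly on the small parameter $\beta^{-2/3}$. Their solutions and the $y$-derivatives of these converge to those of
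\[
Q=2\sigma,\qquad Y_{\sigma\sigma}+4\sigma^4Y=0,\qquad \beta t=\tfrac43\sigma^3,\qquad
b=\Big[\frac{(\sigma Y)_\sigma}{2\sigma^2}+i\sigma Y\Big]e^{-2i\sigma^3/3}.
\]
This is the linearized motion about the axial orbit, whose stability was studied in Refs.~\cite{axis}. With $\zeta=2|\sigma|^3/3$, the solution is
\[
Y=|\sigma|^{1/2}\left[c_1J_{-1/6}(\zeta)+c_2\,{\rm sgn}\,\sigma\,J_{1/6}(\zeta)\right].
\]
As $\sigma\to\pm\infty$, $b$ tends to limits $b_\infty^\pm$ which are real-linear in $y$, and
\begin{equation}
|b_\infty^\pm|^2=\frac3\pi\left(c_1^2+c_2^2\pm\sqrt3\,c_1c_2\right).
\end{equation}
The ratio of these two quadratic forms has the extreme values $7\pm4\sqrt3$. Hence $|b^+_\infty|^2=G(\varphi)|b^-_\infty|^2$, where $\varphi=\arg b^-_\infty$ up to an irrelevant constant.

Let $b^\pm$ be the exact values of $b$ at the turning points after and before the collision, and let $t^\pm>0$ be the times separating these points from it. We claim that
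\begin{equation}
b^\pm\to b^\pm_\infty,\qquad t^\pm\to\tfrac12T(|b^\pm_\infty|^2)
\label{C1}
\end{equation}
uniformly in $y$, together with the first derivatives. By time reversal it is enough to treat the outgoing leg.

Start at $\beta t=4R^3/3$, where $z\simeq z_R=2R^2\beta^{-2/3}$, and follow the motion up to a small fixed $z=z_1$. While $b$ is bounded, $r\asymp z$ and $\dot z\asymp z^{-1/2}$. Therefore
\begin{equation}
\int\frac{dt}{\beta r^3}=O(\beta^{-1}z_R^{-3/2})=O(R^{-3}),
\label{small}
\end{equation}
and by (\ref{b}) the amplitude $b$ changes by only $O(R^{-3})$.

Let $\delta$ denote a $y$-derivative at fixed $t$, and let $N$ be the maximum of $|\delta b|$ on this segment. Then $\delta\rho=O(N/\beta)$ and
\[
\frac{d}{dt}\delta z=-\frac{z}{r^3\dot z}\,\delta z
-\frac1{\dot z}\Big[\frac{\rho\,\delta\rho}{r^3}+{\rm Re}(\bar b\,\delta b)\Big].
\]
The first term is damping. The bracket is $O(N)$ because $\beta^2r^3\ge1$. Initially $\delta z=o(z_R)$, so that
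\[
|\delta z|\le o(z_R)+O(Nz^2),\qquad \delta r/r=O(1+N).
\]
Differentiating the first equation (\ref{b}) and using (\ref{small}), we find that $\delta b$ changes by $O[(1+N)R^{-3}]$. For large $R$ it follows that $N$ is bounded and that this change is $O(R^{-3})$. The segment lasts a time $O(z_1^{3/2})$, whose $y$-derivative is $-\delta z/\dot z=O(z_1^{5/2})+o(1)$.

For $z\ge z_1$, both $b$ and $\delta b$ change by $O(1/\beta)$. The equation $\ddot z=-z/r^3$ and its variation differ there by $O(\beta^{-2})$ from those of the one-dimensional Kepler problem. Letting $\beta\to\infty$, and then $R\to\infty$ and $z_1\to0$, we obtain (\ref{C1}). The bound (\ref{small}) also holds on the way back, so the next collision again has $y$ in a compact set not containing $0$.

By (\ref{C1}) we can use $b^-=\sqrt x\,e^{i\varphi}$ as coordinates of a collision. Let $(\tilde x,\tilde\varphi)$ describe the next one. Matching $p_\rho+i\beta\rho/2$ at the turning point between them gives, exactly,
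\begin{equation}
\tilde x=|b^+|^2,\qquad
\tilde\varphi-\tfrac12\beta\,t^-(\tilde x,\tilde\varphi)=\arg b^++\tfrac12\beta\,t^+ .
\label{match}
\end{equation}

To differentiate this we need a sharper bound on $\partial t^-/\partial\varphi$, and area preservation supplies it. The transverse phase at the turning point is $\Phi=\varphi-\beta t^-/2$. Conservation of the symplectic form between the sections $p_z=0$ and $u=0$ reads $dx\wedge d\Phi=dY_\sigma\wedge dY$. On the other hand, (\ref{C1}) and the constancy of the Wronskian give $dx\wedge d\varphi=[1+o(1)]\,dY_\sigma\wedge dY$. Hence $\beta\,\partial t^-/\partial\varphi=o(1)$. Along any curve with $dx/d\varphi=o(1)$, Eq.~(\ref{match}) now yields
\begin{equation}
\tilde x=xG(\varphi)+o(1),\qquad \frac{d\tilde x}{d\varphi}=O(1),\qquad
\frac{d\tilde\varphi}{d\varphi}=\frac\beta2\left[T'(xG)\,x\,G'(\varphi)+o(1)\right].
\label{stretch}
\end{equation}

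Such stretching is the usual ground for a random-phase approximation \cite{chirikov}. It gives a proof if we follow curves, as is done for the standard map with a large parameter \cite{bdz}. Call a curve flat if it is a graph $x(\varphi)$ of slope $o(1)$ over an interval of length $2\pi$ and carries the probability density $[1+o(1)]/2\pi$. The initial circle $x=x_0$ is flat.

Remove from a flat curve small fixed neighborhoods of the zeros of $G'$. Up to end pieces of length $O(1/\beta)$, the rest splits into arcs of length $O(1/\beta)$ on which $\tilde\varphi$ changes by $2\pi$. By (\ref{stretch}), on each arc $d\tilde\varphi/d\varphi$ is constant up to a factor $1+o(1)$, and $d\tilde x/d\tilde\varphi=O(1/\beta)$. The image of each arc is therefore flat.

Thus, given $x$ and $\varphi$ to accuracy $o(1)$, the next phase is asymptotically uniform. We repeat the argument a fixed number of times and then shrink the removed neighborhoods. This proves (\ref{walk}).

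To pass to the spectrum we need the normalization. With $r_m=(1/2+\beta^2\rho^2/8)^{-1}$, the allowed area is $\Sigma=4\int_0^\infty(r_m^2-\rho^2)_+^{1/2}d\rho$. Replacing the square root by $r_m$ gives $8\pi/\beta$. After the substitution $\rho=2\beta^{-2/3}q$, the error of this replacement is asymptotic to
\[
16\beta^{-4/3}\int_0^\infty\left[q^{-2}-(q^{-4}-q^2)_+^{1/2}\right]dq
=16\beta^{-4/3}\,\frac{\Gamma(5/6)\Gamma(3/2)}{\Gamma(4/3)} .
\]
Hence
\begin{equation}
\rho_B=\frac{2n_0^4}{\beta}\left[1-0.713\,\beta^{-1/3}+o(\beta^{-1/3})\right].
\label{rho}
\end{equation}
Excursions on each side have the Liouville weight $dx\,d\Phi\,dt/\beta$. Summed over both sides and all phases, their probability is $dx\,dt/4\pi$ in the limit. Since $\int_0^\infty T\,dx=4\pi$, they exhaust the measure.

Consider the trajectories which keep $x<X$ between times $0$ and $t$. They make a bounded number of excursions, so by (\ref{walk}) their contribution to $\langle z(0)z(t)\rangle$ converges to that of the walk. This contribution increases with $X$, because $z$ keeps its sign. By the chaos hypothesis its limit is the whole correlation function, and $S$ is its Fourier transform. Equation (\ref{strong}) then follows from (\ref{ell}), (\ref{def}) and (\ref{rho}).

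The Fourier transform of one excursion, centered at its turning point, is
\[
f(x)=\frac{F\big(\omega_0(1+x)^{-3/2}\big)}{(1+x)^{5/2}},\qquad
F(a)=\int_{-\pi}^{\pi}(1+\cos\psi)^2\cos[a(\psi+\sin\psi)]\,d\psi .
\]
Successive turning points are separated by the time $[T(x_j)+T(x_{j+1})]/2$. On $L^2(0,\infty)$, let $U$ be multiplication by $e^{i\omega_0T(x)/2}$, let $(Kf)(x)=\langle f(Gx)\rangle_\varphi$, and put $M=UKU$. Summing over pairs of excursions $k$ steps apart gives
\begin{equation}
S(\omega_0)=\frac1{4\pi}\Big[\|f\|^2+2\,{\rm Re}\sum_{k\ge1}(f,M^kf)\Big]
=\frac1{4\pi}\,{\rm Re}\Big(f,\frac{1+M}{1-M}\,f\Big).
\label{S}
\end{equation}

The Mellin transform $\hat f(q)=\int_0^\infty x^{-1/2+iq}f\,dx$ diagonalizes $K$. By Laplace's integral for the Legendre function, the eigenvalue is $\langle G^{-1/2-iq}\rangle=P_{-1/2+iq}(7)$. Hence $\|M\|=p=P_{-1/2}(7)\approx0.686$, and the series converges geometrically and uniformly in $\omega_0$. If we write $f=(1-M)h$, then $4\pi S=\|h\|^2-\|Mh\|^2$. The triangle inequality now gives
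\begin{equation}
\frac{1-p}{1+p}\,\|f\|^2\le4\pi S\le\frac{1+p}{1-p}\,\|f\|^2 .
\label{bounds}
\end{equation}

At $\omega_0=0$ we have $U=1$ and $f=3\pi(1+x)^{-5/2}$. Then
\[
\hat f=4\sqrt\pi\,\Gamma(\tfrac12+iq)\,\Gamma(2-iq),\qquad
|\hat f|^2=\frac{32\pi^3q(1+q^2)}{\sinh2\pi q},
\]
and Parseval's formula gives (\ref{chi}). Uncorrelated excursions would give only $9\pi/16\approx1.77$, so the memory carried by the walk increases the adiabatic rate almost fourfold.

For $\omega_0\to\infty$ put $x=\omega_0^{2/3}\xi$, which leaves $K$ unchanged. Since $z\sim|t|^{2/3}$ near a collision, $F(a)=O(a^{-5/3})$. Therefore $\omega_0^{5/3}f$ converges in $L^2(d\xi)$ to $f_*=\xi^{-5/2}F(\xi^{-3/2})$, and $U$ converges strongly to $U_*=\exp(i\pi\xi^{-3/2})$. It follows that $\omega_0^{8/3}S\to c_*$, where $c_*$ is the expression (\ref{S}) formed with $f_*$ and $U_*$. It is positive by (\ref{bounds}).

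This exponent does not depend on the chaos hypothesis. Consider $W(h)=\langle[z(h)-z(0)]^2\rangle$ for small $h$ and $\beta\to\infty$. The speed is at most $\sqrt{2/r}$, so the displacement is at most a constant times $\min[h^{2/3},h\,r(0)^{-1/2}]$. The position is uniformly distributed over the allowed region, in which $|\rho|\le\beta^{-1}(8/|z|)^{1/2}$. The probability of $r<a$ is thus $O(\sqrt a)$, and $W=O(h^{5/3})$.

Conversely, excursions with $2h<T<4h$ have probability $\asymp h^{1/3}$, and the mean square displacement inside one of them is $\asymp h^{4/3}$. Hence $W\asymp h^{5/3}$.

Now $W(h)=2\int(1-\cos\omega h)\,d\mu$, where $\mu$ is the spectral measure of $z$. The upper bound on $W$ implies $\mu(|\omega|>\Omega)=O(\Omega^{-5/3})$ and $\int_{|\omega|<\Omega}\omega^2d\mu=O(\Omega^{1/3})$. For a large fixed $\Lambda$, the frequencies outside the band $1/\Lambda<|\omega|h<\Lambda$ therefore contribute less than half of $W$. The band itself has weight $\asymp h^{5/3}$. The average of $D_B/D_0$ over such a band around $\omega_0=1/h$ is thus $\asymp\omega_0^{-2/3}$.

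We can compare these results with the published simulations. At $\beta=3$ and $9.2$ the two terms of (\ref{rho}) give $\rho_B/n_0^4=0.337$ and $0.143$. The quantum values in Ref.~\cite{bcs2} are $0.34$ and $0.14$.

The fitted $\chi_2$ doubles between these two fields, from about $1$ to about $2$ \cite{bcs2}. The product $\chi_2\rho_B/n_0^4$ changes only from $0.34$ to $0.28$. According to (\ref{high}) this product is the field-independent quantity $0.81\,\omega_0^{-1/3}$, which equals $0.38$ at $\omega_0=10$ and $0.28$ at $\omega_0=25$. Such a slow drift is easily absorbed in a fit. Ref.~\cite{bcs1} also noted that at $\beta=9$ the rate depends only weakly on frequency for $0.1\lesssim\omega_0\lesssim10$. This agrees with (\ref{three}), where the steep decay begins only at $\omega_0\sim\beta$.

At low frequency the published values exceed $\chi_\infty$. They are $\chi_1\approx25$ at $\beta=3$ and $\chi_1\approx18$ at $\beta=9.2$ \cite{bcs2}, and $9.8$ in a run with $\beta=9$ and $\omega_0=0.05$ \cite{bcs1}. These fields are far from the limit. At $\beta=9$ the bracket in (\ref{rho}) is still $0.66$, and this change of normalization alone would raise $6.87$ to about $10$. We have not calculated the other finite-field corrections, so a test of (\ref{chi}) requires larger $\beta$. In the quantum problem one also needs $\beta\ll n_0$, so that many Landau levels take part.

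Some questions remain open. We have not proved the chaos hypothesis, on which (\ref{strong}), (\ref{chi}), (\ref{border}) and the first two lines of (\ref{three}) rest. Our estimates are not uniform in the pulse duration, so they do not exclude narrow spectral features caused by small islands of stability at finite $\beta$ and $\omega_0$. Finally, all statements about localization use the semiclassical relation (\ref{ell}), which we have taken from earlier work.

In conclusion, the two fitted laws for the excitation of chaotic hydrogen are replaced by three asymptotic regimes whose coefficients follow from the Hamiltonian. Well below the cyclotron frequency the excitation in a strong field is governed by the walk (\ref{walk}). Well above it the localization length is $\kappa\epsilon^2\omega^{-11/3}$ for a chaotic atom at any magnetic field. The delocalization border should then stay fixed when the field is varied, and this prediction can be tested directly in an experiment.

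\end{document}
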